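\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The $w$-cycles conjecture and free pro-$p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the pro-$p$ form of Wise's $w$-cycles conjecture, the rank
one case of the Hanna Neumann problem. Let $w$ be an element of a free
pro-$p$-group which is not a $p$-th power. We prove that a closed
subgroup of rank $n\ge2$ has at most $2n-2$ $w$-cycles, and that this
number is attained for every $p$ and every $n$. Hence the bound $n$,
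which is a theorem for discrete free groups, is false for free
pro-$p$-groups. It is valid when the initial form of $w$ in the lower
central series is not divisible by $p$.
\end{abstract}

\maketitle

\parskip=8pt plus 2pt minus 2pt

\section{Introduction}\label{S0}

Let $p$ be a prime and let $F$ be a free pro-$p$-group. Subgroups of $F$
are understood to be closed. They are again free pro-$p$-groups, and
$\rk H$ denotes the minimal number of topological generators of a
subgroup $H$. Let $w\ne1$ be an element of $F$ and set
$A=\langle w\rangle\cong\Z_p$. A \emph{$w$-cycle} of $H$ is a double
coset $AgH$ such that $A\cap gHg^{-1}\neq1$. We write $c_w(H)$ for the
number of $w$-cycles, so that
\[
c_w(H)=\sum_{AgH}\rk(A\cap gHg^{-1}).
\]

The same definitions make sense in a discrete free group. There Wise
conjectured that
\begin{equation}\label{W}
c_w(H)\le \rk H
\end{equation}
whenever $w$ is not a proper power. (See \cite{wi}.) This was proved by
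Helfer and Wise \cite{h-w} and by Louder and Wilton \cite{l-w}. The
earlier work of Duncan and Howie \cite{d-h} is closely related. The
inequality \eqref{W} complements the strengthened Hanna Neumann
inequality of Friedman \cite{fr} and Mineyev \cite{mi}, in which cyclic
intersections count for nothing. Jaikin-Zapirain \cite{ja} proved the
strengthened Hanna Neumann inequality for free pro-$p$-groups, and with
Shusterman \cite{j-s} for non-solvable Demushkin groups. These
inequalities give no bound for $c_w(H)$. They leave the following
problem, which we have not seen stated in print and on which we know of
no earlier result.

\begin{question}\label{Q1}
{\it Let $F$ be a free pro-$p$-group and assume that $w$ is not a $p$-th
power. Does \eqref{W} hold? If not, is $c_w(H)$ bounded in terms of
$\rk H$ alone?}
\end{question}

The discrete proofs use finite graphs, together with orderings coming
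from the theory of one-relator groups. An element of $F$ need not be a
finite word, and the corresponding theory of one-relator pro-$p$-groups
is missing. Serre \cite{se} asked whether such a group has cohomological
dimension at most $2$ when its relator is not a $p$-th power. Labute
\cite{la} obtained a partial positive answer, Gildenhuys \cite{gi} showed
that one must allow a change of relator, and the corrected question is
still open. (See \cite{mik}.) We do not answer that question here, and
our proofs do not depend on it.

{\bf Example A.} Let $w,y$ be a basis of $F$ and let $H$ be generated by
the elements $y^{-i}wy^i$, $0\le i<n$. Then $H$ has rank $n$ and the
double cosets $Ay^iH$, $0\le i<n$, are distinct $w$-cycles. Thus no bound
can be smaller than \eqref{W}.

{\bf Example B.} Let $x,y$ be a basis of $F$, let $q$ be a power of $p$
and let $w=x^q$. The subgroup $H=\langle x^q,y\rangle$ has rank $2$, and
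the double cosets $Ax^iH$, $0\le i<q$, are distinct $w$-cycles. So $p$-th
powers have to be excluded.

The next two theorems answer Question~\ref{Q1} completely.

\begin{theorem}\label{T1}
Let $F$ be a free pro-$p$-group and let $w\in F$ be an element which is
not a $p$-th power. For every subgroup $H$ of finite rank $n\ge2$ we have
\[
c_w(H)\le 2n-2 .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $F$ be the free pro-$p$-group of rank $2$. For every $n\ge2$ there
are an element $w\in F$ which is not a $p$-th power and a subgroup $H$ of
rank $n$ such that $c_w(H)=2n-2$.
\end{theorem}

In particular \eqref{W} fails for every $p$, already in rank $3$. It
survives when $w$ is far enough from being a $p$-th power. Let
$\gamma_m(F)$ denote the terms of the lower central series.

\begin{theorem}\label{T3}
Let $F$ be a free pro-$p$-group of finite rank. Assume that, for some
$m\ge1$, we have $w\in\gamma_m(F)$ and
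$w\notin\gamma_m(F)^p\gamma_{m+1}(F)$. Then \eqref{W} holds for every
finitely generated subgroup $H$.
\end{theorem}

We prove Theorem~\ref{T1} in section~\ref{S2}. The idea of replacing
subgroups by modules over the completed group algebra, and of inducting on
a first Betti number of these modules, is due to Jaikin-Zapirain
\cite{ja}. Our use of the Euler characteristics of submodules follows
Cohn's theory of torsion modules over free ideal rings \cite{co}. The
additional ingredient is Lemma~\ref{simple}, which says that the
permutation module on $F/A$ is simple in the sense of that theory. As a
by-product, $w-1$ is an irreducible noncommutative power series over
$\F_p$. Section~\ref{S3} contains the examples of Theorem~\ref{T2}, and
section~\ref{S4} the proof of Theorem~\ref{T3}.

\section{Preliminaries}\label{S1}

We write $a^g=g^{-1}ag$, and $\Phi(H)=H^p[H,H]$ for the Frattini subgroup.
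For the standard facts on free pro-$p$-groups and the homology of
profinite modules we refer to \cite{r-z}.

To prove Theorem~\ref{T1} it is enough to bound each finite set of
$w$-cycles $Ag_iH$. We may therefore replace $F$ by the subgroup generated
by $w$, $H$ and the $g_i$. From now on $F$ has a finite basis
$x_1,\dots,x_d$.

Set $\Lambda=\F_p[[F]]$. This is the local ring of noncommutative power
series in the $x_i-1$, and these elements are a basis of the augmentation
ideal $I$ as a right $\Lambda$-module. A ``module'' is a profinite left
$\Lambda$-module and a ``submodule'' is a closed submodule. For a module
$X$ we have
\[
H_0(F,X)=X/IX,\qquad H_1(F,X)=\Ker(I\otimes_\Lambda X\to X),
\]
and the higher homology vanishes. In particular $H_1(F,-)$ preserves
injections.

Let $h_i(X)=\dim H_i(F,X)$. By Nakayama's lemma $X$ is finitely generated
iff $h_0(X)$ is finite, and $X=0$ iff $h_0(X)=0$. We call $X$
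\emph{finitely presented} if $h_0(X)$ and $h_1(X)$ are finite, and then we
set
\[
\delta(X)=h_1(X)-h_0(X).
\]
A finitely generated submodule of a finitely presented module is finitely
presented. By the long exact sequence, if two terms of a short exact
sequence are finitely presented then so is the third, and $\delta$ is
additive. The trivial module $\F_p$ is finitely presented.

Let $U$ be an open subgroup of $F$. Then
$H_i(U,X)=H_i(F,\F_p[F/U]\otimes X)$, and $\F_p[F/U]\otimes X$ has a
filtration with $[F:U]$ quotients isomorphic to $X$. Hence a finitely
presented module is finitely presented over $U$, and its invariant over
$U$ is
\begin{equation}\label{index}
\delta_U(X)=[F:U]\,\delta(X).
\end{equation}

For a finitely presented module $X$ we define
\[
\beta(X)=\max\{\delta(Y): Y\subset X \text{ a finitely generated submodule}\}.
\]
We allow $Y=0$, so $\beta(X)\ge0$. If $Y\ne0$ then
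\begin{equation}\label{bound}
\delta(Y)\le h_1(X)-1,
\end{equation}
so the maximum exists. We call $X$ \emph{tame} if $\beta(X)=0$. The
additivity of $\delta$ gives

\begin{lemma}\label{quot}
If $Y\subset X$ is finitely generated and $\delta(Y)=\beta(X)$, then $X/Y$
is tame.
\end{lemma}

Let $X^w$ be the space of vectors fixed by $w$. We shall study the map
\[
\kappa\colon X^w\longrightarrow H_1(F,X),\qquad \kappa(e)=(w-1)\otimes e,
\]
and its kernel $\K(X)$. If we write $w-1=\sum_i(x_i-1)D_i$ with
$D_i\in\Lambda$, then
\begin{equation}\label{fox}
\K(X)=\{e\in X: D_1e=\dots=D_de=0\}.
\end{equation}
It follows that $\K$ is a functor and that $\K(Y)=Y\cap\K(X)$ for
$Y\subset X$. The class of modules on which $\K$ vanishes is therefore
closed under extensions and inverse limits.

Now let $H$ be any subgroup of $F$ and let $N=\F_p[[F/H]]$. By Shapiro's
lemma $h_0(N)=1$ and $H_1(F,N)\cong H/\Phi(H)$, where $(h-1)\otimes H$
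corresponds to the class $[h]$ of $h\in H$. The $w$-cycles of $H$ are the
finite orbits of $A$ on $F/H$. Suppose that the orbit of $gH$ has $q$
elements. Then $q$ is a power of $p$, the element $h=g^{-1}w^qg$ lies in
$H$, and the orbit sum
\[
e=(1+w+\dots+w^{q-1})gH
\]
lies in $N^w$. Since $(w^q-1)g=g(h-1)$ and $(g-1)(h-1)\otimes H=0$, we
obtain
\begin{equation}\label{class}
\kappa(e)=[g^{-1}w^qg]\in H/\Phi(H).
\end{equation}

\section{The proof of Theorem~\ref{T1}}\label{S2}

In this section $w$ is not a $p$-th power. We set
\[
M=\F_p[[F/A]]=\Lambda/\Lambda(w-1)
\]
and denote its standard generator by $m_0$. Thus $\delta(M)=0$, and
$\kappa(m_0)\ne0$ by \eqref{class}. The proof consists of a series of
lemmas. The first four show that a nonzero fixed vector in a tame module
generates a copy of $M$. From this we deduce a bound on the number of
linear relations among the classes \eqref{class}.

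\begin{lemma}\label{fixed}
If $g\notin A$ then $A\cap gAg^{-1}=1$. If $1\ne r\in A$, then the only
vectors of $M$ fixed by $r$ are the multiples of $m_0$.
\end{lemma}

\begin{proof}
Suppose that $gw^ag^{-1}=w^b$ with $a,b\in\Z_p$ nonzero. No such relation
holds between the two standard generators of the Heisenberg group over
$\Z_p$, so $w,g$ is not a basis of a free pro-$p$-group. As
$\langle w,g\rangle$ is free, it is procyclic. As $w$ is not a $p$-th
power, it generates this group, and $g\in A$.

Hence $B=\langle r\rangle$ acts freely on the complement of the base point
in $F/A$. For an open normal subgroup $V$ of $F$ let $Z_V$ be the
complement of $VA/A$. It is a free profinite $B$-space, so it is
isomorphic to $B\times(B\backslash Z_V)$ (\cite[Section~5.6]{r-z}).
Therefore $r-1$ is injective on $\F_p[[Z_V]]$. A vector fixed by $r$ thus
lies in $\F_p[[VA/A]]$ for every $V$, and so it is a multiple of $m_0$.
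\end{proof}

\begin{lemma}\label{hall}
There is an open normal subgroup $U$ of $F$ such that a generator $r$ of
$A\cap U$ does not lie in $\Phi(U)$.
\end{lemma}

\begin{proof}
The group $A/\Phi(A)$ is the inverse limit of the groups $V/\Phi(V)$,
where $V$ runs over the open subgroups containing $A$. Choose such a $V$
with $w\notin\Phi(V)$, and let $U$ be its normal core in $F$. We apply
section~\ref{S1} to the free pro-$p$-group $V$ in place of $F$. By
\eqref{class} we have $\K(\F_p)=0$. Since $\F_p[V/U]$ has trivial
composition factors, $\K(\F_p[V/U])=0$. Now \eqref{class}, applied to the
orbit of the trivial coset, shows that $r\notin\Phi(U)$.
\end{proof}

\begin{lemma}\label{simple}
Let $Y\ne0$ be a finitely generated submodule of $M$ with
$\delta(Y)\ge0$. Then $Y=M$.
\end{lemma}

\begin{proof}
Take $U$ and $r$ as in Lemma~\ref{hall}. Splitting $F/A$ into $U$-orbits
gives an isomorphism of $U$-modules
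\[
M\cong S_1\oplus\dots\oplus S_s,\qquad
S_t=\F_p[[U/\langle r_t\rangle]],\qquad r_t=g_trg_t^{-1}
\]
for suitable $g_t\in F$. Because $U$ is normal, $r_t\notin\Phi(U)$. This
means that the augmentation $S_t\to\F_p$ is injective on $H_1(U,-)$, so
its kernel $S_t^0$ has $H_1(U,S_t^0)=0$. Every proper submodule of $S_t$
lies in $S_t^0$. Hence $\delta_U<0$ on all nonzero proper finitely
generated $U$-submodules of $S_t$, while $\delta_U(S_t)=0$.

Set $Y_t=Y\cap(S_1\oplus\dots\oplus S_t)$ and $Y_0=0$. The module $Y_s=Y$
is finitely presented over $U$, and $Y_t/Y_{t-1}$ embeds in $S_t$. By
descending induction on $t$, all $Y_t/Y_{t-1}$ and all $Y_t$ are finitely
presented over $U$. By \eqref{index},
\[
\sum_{t=1}^s\delta_U(Y_t/Y_{t-1})=\delta_U(Y)\ge0 .
\]
No term of this sum is positive, so all terms vanish. Consequently each
$Y_t/Y_{t-1}$ is either $0$ or $S_t$.

For the least $t$ with $Y_t\neq0$ we obtain $Y_t\cong S_t$. So $Y$
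contains a nonzero vector $v$ fixed by $r_t$. The vector $g_t^{-1}v\in Y$
is fixed by $r$, and Lemma~\ref{fixed} gives $m_0\in Y$.
\end{proof}

\begin{lemma}\label{tame}
Let $T$ be a tame module and $0\ne e\in T^w$. Then the homomorphism
$M\to T$ sending $m_0$ to $e$ is injective. In particular $\K(T)=0$.
\end{lemma}

\begin{proof}
The image $\Lambda e$ is finitely presented and $\delta(\Lambda e)\le0$.
Hence the kernel is finitely presented with $\delta\ge0$. It does not
contain $m_0$, so it is zero by Lemma~\ref{simple}. As
$m_0\notin\K(M)$, it follows that $e\notin\K(T)$.
\end{proof}

\begin{corollary}\label{atom}
An element $u\in F$ is not a $p$-th power iff $u-1$ is irreducible in
$\Lambda$.
\end{corollary}

\begin{proof}
We have $v^p-1=(v-1)^p$, which gives one implication. For the other take
$w=u$, and suppose that $w-1=ab$ where $b$ is not a unit. The module
$T=\Lambda/\Lambda b$ has $h_0(T)=h_1(T)=1$, so it is tame by
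\eqref{bound}. Its generator is fixed by $w$. By Lemma~\ref{tame} we have
$\Lambda ab=\Lambda b$. Since $\Lambda$ is a local domain, $a$ is a unit.
\end{proof}

We now pass from tame modules to arbitrary ones.

\begin{lemma}\label{main}
If $X$ is finitely presented, then $\dim\K(X)\le\beta(X)$.
\end{lemma}

\begin{proof}
We use induction on $\beta(X)$, the case $\beta(X)=0$ being
Lemma~\ref{tame}. Let $E\ne0$ be a finite dimensional subspace of $\K(X)$
and let $Y=\Lambda E$. Then $E\subset\K(Y)$ and $\beta(Y)\le\beta(X)$.

Suppose that $Y'\subset Y$ is finitely generated with
$\delta(Y')=\beta(Y)$. By Lemma~\ref{quot} the module $Y/Y'$ is tame, so
$\K(Y/Y')=0$. Hence $E\subset Y'$ and $Y'=Y$. In other words,
$\delta<\beta(Y)$ on all proper finitely generated submodules of $Y$.

Choose a submodule $Y_1$ with $Y/Y_1\cong\F_p$. It is finitely presented,
and we have just shown that $\beta(Y_1)\le\beta(Y)-1$. By the induction
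hypothesis,
\[
\dim E\le1+\dim(E\cap Y_1)\le1+\beta(Y_1)\le\beta(X).\qedhere
\]
\end{proof}

This lemma already gives $c_w(H)\le2n-1$. To reach the sharp bound we need
one more observation.

\beg{lemma}\label{aug}
Let $H$ have finite rank $n\ge2$ and at least one $w$-cycle. Let $N^0$ be
the kernel of the augmentation $\varepsilon\colon N=\F_p[[F/H]]\to\F_p$.
Then $\beta(N^0)\le n-2$.
\end{lemma}

\begin{proof}
We first claim the following. If a tame module $T$ is generated by a
vector $v\neq0$ with $(w-1)^jv=0$ for some $j$, then the stabilizer of $v$
in $F$ lies in $A$.

Take $j$ minimal. If $j=1$, Lemma~\ref{tame} identifies $(T,v)$ with
$(M,m_0)$, and the claim is clear. If $j>1$, set $e=(w-1)^{j-1}v$. Then
$\Lambda e\cong M$ has $\delta=0$, so $T/\Lambda e$ is tame by
Lemma~\ref{quot}. The image of $v$ in this quotient is nonzero because
$\Lambda e\subset IT$, and it is killed by $(w-1)^{j-1}$. The claim
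follows by induction on $j$.

We have $\delta(N)=n-1$, so $\beta(N)=n-1$ by \eqref{bound}. If the lemma
were false, there would be a finitely generated $Y\subset N^0$ with
$\delta(Y)=n-1$. Then $T=N/Y$ would be nonzero and tame. Let $AgH$ be a
$w$-cycle whose orbit has $q$ elements. The image $v$ of $gH$ generates
$T$, and it is killed by $w^q-1=(w-1)^q$. The claim gives
$gHg^{-1}\subset A$, which contradicts $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $Ag_1H,\dots,Ag_kH$ be distinct $w$-cycles, $k\ge1$. Let $q_i$ be the
sizes of the corresponding orbits and let $e_i\in N$ be the orbit sums.
The $e_i$ have disjoint supports, so they span a subspace $E\subset N^w$
of dimension $k$. By \eqref{class} we have $\kappa(e_i)=[a_i]$, where
$a_i=g_i^{-1}w^{q_i}g_i$. Setting $E_0=E\cap\K(N)$, we get
\[
k=\dim E_0+\dim\kappa(E).
\]
Lemma~\ref{main} and \eqref{bound} give $\dim E_0\le n-1$. This proves the
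theorem unless $\kappa(E)=H/\Phi(H)$.

In that case the $a_i$ generate $H$, so $H$ lies in the normal closure $R$
of $w$. Since $R\ne1$, the group $R/R^p[R,F]$ is nontrivial, and it is
generated by the class of $w$. Thus there is a homomorphism
$\varphi\colon R\to\F_p$, invariant under conjugation by $F$, with
$\varphi(w)=1$. It induces a linear form on $H/\Phi(H)$, and
\[
\varphi(\kappa(e_i))=\varphi(a_i)=q_i=\varepsilon(e_i)\quad\text{in }\F_p .
\]
Therefore $E_0\subset N^0$. By Lemmas~\ref{main} and \ref{aug} we have
$\dim E_0\le n-2$, and again $k\le2n-2$.
\end{proof}

\section{The proof of Theorem~\ref{T2}}\label{S3}

Let $x,y$ be a basis of $F$. Choose a power $q>1$ of $p$ with $q\ge n-1$,
and set $z=x^q$. Let $U$ be the kernel of the homomorphism $F\to\Z/q\Z$
which sends $x$ to $1$ and $y$ to $0$. By Schreier's theorem $U$ has the
basis
\[
z,\ y_0,\dots,y_{q-1},\qquad y_j=y^{x^j}.
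\]
The endomorphism $\alpha$ of the free pro-$p$-group $\langle z,y\rangle$
given by $\alpha(z)=z(z^y)^p$ and $\alpha(y)=y$ is the identity modulo the
Frattini subgroup. It is therefore an automorphism, and we define
$w=\alpha^{-1}(z)$. Then $w,y$ is a basis of $\langle z,y\rangle$ and
\begin{equation}\label{eq}
x^q=w\,(w^y)^p .
\end{equation}

For $0\le j<q$ we consider the following conjugates of $w$:
\[
w_j=w^{x^j},\qquad v_j=w^{yx^j}=w_j^{\,y_j}.
\]
Since $x$ commutes with $z$, we have $z=w_jv_j^p$ for every $j$. We set
\[
H=\langle z,v_0,\dots,v_{n-2}\rangle\subset U .
\]
This group has $n$ generators, and it contains the $2n-2$ elements
$w_j,v_j$ with $0\le j\le n-2$.

\begin{lemma}\label{conj}
If $i\ne j$, then $w_i$ and $w_j$ are not conjugate in $U$. If
$j\le n-2$, then $w_j$ and $v_j$ are not conjugate in $H$.
\end{lemma}

\begin{proof}
Fix $j$, and let $W=(\Z/p^2\Z)^p\rtimes\Z/p\Z$ be the wreath product. The
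elements $w_j,y_0,\dots,y_{q-1}$ form a basis of $U$. Define
$\pi\colon U\to W$ by sending $w_j$ to $(1,0,\dots,0)$, sending $y_i$ to
the identity for $i\ne j$, and sending $y_j$ to the cyclic shift for which
$\pi(v_j)=(0,1,0,\dots,0)$. Then $\pi(z)=(1,p,0,\dots,0)$.

For $i\ne j$ we have $\pi(v_i)=\pi(w_i)$, and so
$\pi(w_i)^{1+p}=\pi(z)$. As $1+p$ is prime to the order of $W$,
\[
\pi(w_i)=\pi(v_i)=(1+p)^{-1}(1,p,0,\dots,0).
\]
This vector has two nonzero coordinates, whereas every conjugate of
$\pi(w_j)$ has only one. This proves the first assertion.

The same formulae show that $\pi(H)$ lies in the abelian group
$(\Z/p^2\Z)^p$. Since $\pi(w_j)\ne\pi(v_j)$, the second assertion follows.
\end{proof}

\begin{lemma}\label{nonpower}
The element $w$ is not a $p$-th power in $F$.
\end{lemma}

\begin{proof}
Suppose that $w=u^p$. As $w$ belongs to a basis of $U$, we have
$u\notin U$. Write $u=x^ju'$ with $0<j<q$ and $u'\in U$. Then
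$w_0=w^u=w_j^{\,u'}$, contrary to Lemma~\ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Each $v_j$ is conjugate to $w_j$ in $U$. So Lemma~\ref{conj} shows that
the elements $w_j,v_j$, $0\le j\le n-2$, are pairwise non-conjugate in
$H$. If $AgH=Ag'H$, then $w^g$ and $w^{g'}$ are conjugate by an element of
$H$. Hence $c_w(H)\ge2n-2$.

The group $H$ is not procyclic, since it contains the non-commuting
elements $w$ and $w^y$. By Lemma~\ref{nonpower} we may apply
Theorem~\ref{T1}, which gives
\[
2n-2\le c_w(H)\le2\rk H-2\le2n-2 .
\]
Thus $\rk H=n$ and $c_w(H)=2n-2$.
\end{proof}

By \eqref{eq} the elements $w$ and $x^q$ have the same normal closure,
because $w=(w^y)^{-p}$ forces $w=1$ in any pro-$p$-group. The existence of
non-powers with the normal closure of a $p$-th power is the phenomenon
discovered by Gildenhuys \cite{gi}.

\section{Initial forms}\label{S4}

Here we prove Theorem~\ref{T3} in a more general form. We use the
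following known fact: if $Q$ is a torsion-free $p$-adic analytic
pro-$p$-group, then $\F_p[[Q]]$ is a left and right Noetherian domain.
(See \cite{a-b}.) Such a ring has a division ring of fractions which is
flat over it, so its finitely generated modules have an additive rank.

\begin{theorem}\label{T4}
Let $R$ be a normal subgroup of $F$ such that $F/R$ is torsion-free and
$p$-adic analytic. Assume that $w\in R$ and $w\notin\Phi(R)$. Then
$c_w(H)\le\rk H$ for every finitely generated subgroup $H$, and the
inequality is strict if $H\not\subset R$.
\end{theorem}

\begin{proof}
Set $\Omega=\F_p[[F/R]]$. Applying \eqref{class} to the subgroup $R$, we
see that $1\notin\K(\Omega)$. By \eqref{fox} some $D_i$ has nonzero image
in $\Omega$. Since $\Omega$ is a domain, $\K(\Omega)=0$.

Let $X=\F_p[[F/H]]\,\widehat\otimes\,\Omega$, with the diagonal action of
$F$ and the right action of $\Omega$ on the second factor. As a left
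module, $X$ is an inverse limit of iterated extensions of copies of
$\Omega$. Hence $\K(X)=0$.

Let $e_1,\dots,e_k$ be the orbit sums of distinct $w$-cycles. Because $w$
acts trivially on $\Omega$, the space $X^w$ contains the free right
$\Omega$-module $\bigoplus_ie_i\otimes\Omega$. Let $b_1,\dots,b_n$ be a
basis of $H$. Using Shapiro's lemma we obtain an injection of right
$\Omega$-modules
\[
\Omega^k\overset{\kappa}{\longrightarrow}H_1(F,X)\cong H_1(H,\Omega)
=\Ker(\Omega^n\to\Omega),
\]
where the last map sends $(\omega_j)$ to $\sum_j(b_j-1)\omega_j$. This map
is nonzero unless $H\subset R$. Comparing ranks gives the result.
\end{proof}

Theorem~\ref{T3} is the case $R=\gamma_m(F)$. Indeed $F/\gamma_m(F)$ is
finitely generated, torsion-free and nilpotent, and
$\Phi(R)\subset\gamma_m(F)^p\gamma_{m+1}(F)$.

The lower central quotients of a discrete free group of finite rank are
free abelian. Tensoring them with $\Z_p$ gives those of its pro-$p$
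completion. We therefore have

\begin{corollary}
Let $w\neq1$ be an element of a discrete free group of finite rank. For all
but finitely many $p$, the inequality \eqref{W} holds for every finitely
generated closed subgroup of the pro-$p$ completion.
\end{corollary}

In the examples of section~\ref{S3} the one-relator group defined by $w$
has torsion. We do not know whether this is necessary.

\begin{question}
Does \eqref{W} hold whenever the quotient of $F$ by the normal closure of
$w$ is torsion-free?
\end{question}

\end{document}
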